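\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cE}{{\cal E}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cD}{{\cal D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\begin{document}

\title{Derivation of a quantum kinetic equation with collisions\\
for the Schwinger mechanism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fermion pair creation is studied in a strong homogeneous electric field $E(t)$
when the particles also scatter off a weakly fluctuating Gaussian medium. A
closed non-Markovian kinetic equation is derived from the Dirac equation, with
an error bound that remains small on the collision time scale. The medium
produces a Boltzmann collision integral and an exponential damping of the memory
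in the source. For slowly varying fields we obtain the local Boltzmann--Vlasov
equation with Schwinger source and Pauli blocking, through any number of field
reversals and with back reaction. The residual memory is bounded explicitly. It
vanishes in the limit of many soft collisions per plasma period.
\end{abstract}

\section{Introduction}

The flux tube picture of a heavy-ion collision combines three processes. Pairs
tunnel out of the vacuum in a strong field \cite{Sch}, their current screens the
field, and they scatter. In practice these processes are joined in a
Boltzmann--Vlasov equation whose source and collision terms are postulated
\cite{KM,GKM,KESCM}. For the source alone a microscopic description exists.
Following Rau's treatment of a constant field \cite{Rau}, Smolyansky et al.\
\cite{Smol,Schmidt} obtained a closed non-Markovian kinetic equation for an
arbitrary $E(t)$, leaving collisions and back reaction for later study. Kluger,
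Mottola and Eisenberg \cite{KME} related the bosonic equation to a local source
by discarding phase correlations, and tested this step numerically. The
collisionless theory now covers arbitrary polarization; see \cite{ABBK}.

Collisions are less well understood. Bloch et al.\ \cite{Bloch} added a
relaxation-time term to the equation of \cite{Smol}. Collisional equations have
been obtained for strong-field QED by coupling and gradient expansions
\cite{FBD}, and for band crossings in random media by asymptotic expansion
\cite{QWW}. The rigorous results known to us treat scattering and tunnelling
separately. Gu and Bal \cite{GB} derive transport equations, without a
tunnelling source, for Dirac particles in a random field. Fermanian Kammerer and
M\'ehats \cite{FM} justify a kinetic model with Landau--Zener transitions for
collisionless trajectories that pass the transition region at most once.

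Here the source and the collision term are derived together, with control of the
error. The scatterer is a prescribed random potential, and no expansion is made
in the electric field or in the occupation numbers. The main result is the
closed equation (\ref{qke}) with the bound (\ref{main}). It contains the
fermionic equation of \cite{Smol} as its collisionless case. From it we deduce
the local equation of the flux tube model, including the coupling to Maxwell's
equation.

Section 2 defines the model and Section 3 contains the derivation of the kinetic
equation. The local limit and the back reaction are treated in Sections 4 and 5,
and the results are discussed in Section 6. A stability estimate is proved in
Appendix A.

\section{Model description}

We put $\hbar=c=m=1$ and absorb the charge $e$ into the potentials and fields.
The mean field points along the third axis, with $E=-\dot A$ continuous,
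$|E|\le E_{\max}$ and $A(0)=0$. At canonical momentum $p$ the Dirac Hamiltonian
is
\begin{equation}
h(p,t)=\alpha_3P+\alpha_\perp\!\cdot p_\perp+\beta ,\qquad P=p_3-A(t).
\end{equation}
We use the abbreviations
\begin{equation}
\mu^2=1+p_\perp^2,\quad \omega^2=\mu^2+P^2,\quad
W=\frac{\mu E}{\omega^2},\quad \Theta(t)=\int_0^t\omega\,dt' .
\end{equation}
The traceless matrices $\Sigma_1=(\alpha_\perp\!\cdot p_\perp+\beta)/\mu$,
$\Sigma_3=\alpha_3$ and $\Sigma_2=i\Sigma_1\Sigma_3$ obey the Pauli algebra.
With $n=(\mu,0,P)/\omega$ one has $h=\omega\,n\cdot\Sigma$, and the
instantaneous energy projectors are $\Pi_\pm=(1\pm n\cdot\Sigma)/2$.

The medium adds to $h$ an electrostatic potential $V(t,x)$. This is a real
stationary Gaussian field with zero mean, finite variance and continuous
realizations. Its covariance is
\begin{equation}
\langle V(t,x)V(0,0)\rangle=\int d^3q\;c(t,q)\,e^{iq\cdot x},
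\end{equation}
where $c$ is real and even in $t$ and in $q$. We characterize it by a rate
$\Gamma$ and a correlation scale $\ell\ge1$ such that
\begin{equation}\label{H}
4\int_0^\infty\!dt\int d^3q\,|c(t,q)|
\Big(1+|q|^2+\frac t\ell+|\ell q_3|^{-1/2}\Big)\le\Gamma ,
\qquad \Gamma\ell\le1 .
\end{equation}
The quantities that will appear in the kinetic equation are
\begin{equation}\label{w}
w(q)=\int_{-\infty}^{\infty}\!dt\;c(t,q)\cos q_3t,\qquad
\gamma=\int w\,d^3q,\qquad \hat q=\int|q|^2w\,d^3q .
\end{equation}
Bochner's theorem gives $w\ge0$, and (\ref{H}) gives $\gamma\le\Gamma/2$. The
function $w$ is the differential scattering rate of a particle moving along the
field at the speed of light. Such kernels are familiar from transverse momentum
broadening \cite{BDMPS}.

Let $U(t)$ be the one-particle propagator of $h+V$. It exists for each
realization because the speed of propagation is finite. At $t=0$ the Dirac field
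is in its instantaneous vacuum. Since the field operator evolves with $U$, the
averaged one-particle density matrix is
\begin{equation}
\rho(t)=\big\langle U(t)\,\Pi_-(0)\,U(t)^\dagger\big\rangle .
\end{equation}
It commutes with translations, so it acts as multiplication by a $4\times4$
matrix $\rho(p,t)$ with $0\le\rho\le1$. The exact spin-averaged distributions of
particles and holes are
\begin{equation}
f=\tfrac12\tr\Pi_+\rho ,\qquad \bar f=\tfrac12\tr\Pi_-(1-\rho).
\end{equation}

Averages may be computed term by term in the Dyson series. Indeed, the operators
$e^{iq\cdot x}$ are unitary and $|c(t,q)|\le c(0,q)$. By Wick's theorem, the
$k$-th term of $U(t)\psi$ therefore has mean square norm at most
$(2k-1)!!\,\langle V^2\rangle^k t^{2k}\|\psi\|^2/k!^2$. Likewise the term of
order $2k$ in $\rho$ has norm at most $(2\langle V^2\rangle t^2)^k/k!$ and is
continuous in $p$. These series converge absolutely for all $t$, also when
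bounded operators are inserted.

\section{Dynamics of pair creation with collisions}

We compare the exact evolution with a closed system over one time step, long
compared with $\ell$ and short compared with $1/\Gamma$, and then sum the
errors. Norms in this section are operator norms. The constant $C$ and the
constants in $O(\cdot)$ depend only on $E_{\max}$.

\subsection*{One step of the exact evolution}

Fix $t_0\ge0$ and $L\ge\ell$. Let $u(s)$ be the propagator of $h$ from $t_0$ to
$s$, and set
\[
\rho_I(s)=u^\dagger\rho(s)u,\qquad S_q(s)=u^\dagger e^{iq\cdot x}u,\qquad
\cL_q(s)=-i[S_q(s),\,\cdot\,].
\]
Then $\|\cL_q\|\le2$. Denote by $\cU(s,s')$ the random evolution of density
matrices in this interaction picture; it preserves the norm. Grouping the Wick
pairings by the partner of the latest vertex gives the Furutsu--Novikov identity
\cite{Nov},
\begin{align}
\dot\rho_I(s)&=\int_0^s\!ds'\!\int d^3q\;c(s-s',q)\,\cL_q(s)H_q(s,s'),
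\label{nov}\\
H_q(s,s')&=\big\langle\cU(s,s')\,\cL_{-q}(s')\,\cU(s',0)\rho_I(0)\big\rangle .
\nonumber
\end{align}
Hence $\|\dot\rho_I\|\le\Gamma$. The same identity applied to $H_q$ contains
three factors $\cL$ and gives $\|\partial_sH_q\|\le2\Gamma$. Since
$H_q(s',s')=\cL_{-q}(s')\rho_I(s')$, we have
\[
\|H_q(s,s')-\cL_{-q}(s')\rho(t_0)\|\le2\Gamma(s-t_0),\qquad t_0\le s'\le s .
\]
The part $s'<t_0$ of (\ref{nov}), integrated over $s>t_0$, is bounded by
$4\int_0^\infty d\tau\int d^3q\,\tau|c(\tau,q)|\le\Gamma\ell$. Therefore
\begin{multline}\label{born}
\rho_I(t_0+L)=\rho(t_0)+\int_{t_0}^{t_0+L}\!\!ds\int_{t_0}^s\!ds'\!\int d^3q\;
c(s-s',q)\,\cL_q(s)\cL_{-q}(s')\rho(t_0)\\
+O(\Gamma\ell+\Gamma^2L^2).
\end{multline}
This way of bounding the Born approximation, independently of $h$, is adapted
from the theory of open systems \cite{NR}; see also \cite{Dav,ML}.

At momentum $p$ the double commutator involves $u$ only at the momenta $p$ and
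$p\pm q$. For large $|P|$ these propagators are nearly diagonal. Put
$\phi(s)=\int_{t_0}^sP\,dt$ and $v=e^{i\alpha_3\phi}u$, so that
$\dot v=-i\mu\,e^{2i\alpha_3\phi}\Sigma_1v$. If $|P|\ge R\ge1$ during the step,
one integration by parts yields
\begin{equation}\label{eik}
\|u-e^{-i\alpha_3\phi}\|\le\frac\mu R+\frac{\mu E_{\max}L}{2R^2}
+\frac{\mu^2L}{2R}\le\frac{C\mu^2L}{R}.
\end{equation}
Write $P_0=p_3-A(t_0)$ and $\mu_*=\mu+|q|$. If
$|P_0|\ge2(E_{\max}+1)\mu_*^2L$, then (\ref{eik}) applies at all three momenta
with $R=|P_0|/2$. Otherwise we use unitarity. In both cases, replacing $u$ by
$e^{-i\alpha_3\phi}$ changes the double commutator by at most
\begin{equation}\label{eik2}
C\min\big(1,\mu_*^2L/|P_0|\big)\le C\mu_*\big(L/|P_0|\big)^{1/2}.
\end{equation}

After the replacement, $S_q(s)=e^{iq\cdot x}e^{iq_3\alpha_3\bar s}$ with
$\bar s=s-t_0$. Let $\tau=s-s'$, and split $\rho(t_0)$ into blocks
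$\rho_{\sigma\sigma'}$ according to the eigenvalues $\pm1$ of $\alpha_3$. Since
$c$ is even in $q$, the blocks of the double commutator may be written under the
$q$-integral as
\begin{align*}
(\sigma,\sigma):&\quad
2\cos(q_3\tau)\,[\rho_{\sigma\sigma}(p-q)-\rho_{\sigma\sigma}(p)],\\
(\sigma,-\sigma):&\quad
2e^{i\sigma q_3(2\bar s-\tau)}\rho_{\sigma,-\sigma}(p-q)
-2\cos(q_3\tau)\,\rho_{\sigma,-\sigma}(p).
\end{align*}
The gain term in the second line oscillates because the two members of a pair
move in opposite directions. Its integral over $\bar s\in[\tau,L]$ is at most
$2\min(L,|q_3|^{-1})\le2(L/|q_3|)^{1/2}$. By (\ref{H}) it contributes
$O(\Gamma\sqrt{\ell L})$. All other terms carry the factor
$2\int_0^L(L-\tau)\,c\cos(q_3\tau)\,d\tau$, which differs from $Lw(q)$ by at
most $\Gamma\ell/2$ in $L^1(d^3q)$. With $\cD X=(X+\alpha_3X\alpha_3)/2$ we
arrive at
\begin{equation}\label{step}
\rho_I(p,t_0+L)=(1-\gamma L)\rho(p,t_0)
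+L\int d^3q\,w(q)\,\cD\rho(p-q,t_0)+O(r),
\end{equation}
where
\begin{equation}\label{r}
r(p,t_0)=\Gamma L\Big[(\ell/L)^{1/2}+\Gamma L+\mu\,(L/|P_0|)^{1/2}\Big].
\end{equation}

\subsection*{A closed system with the same step}

Consider a real function $y(p,t)$ and a complex function $\Phi(p,t)$ satisfying
\begin{equation}\label{sys}
\dot y=-W\operatorname{Re}\Phi-\gamma y+w*y,\qquad
\dot\Phi=Wy+(2i\omega-\gamma)\Phi ,
\end{equation}
with $(y,\Phi)=(1,0)$ at $t=0$. The star denotes convolution in $p$. For $w=0$
the flow is a rotation of $(y,\Phi)\in\mathbb R^3$.

Iterating Duhamel's formula in the term $w*y$ gives the unique bounded solution
as an expectation $\Ex$ over collision histories:
\begin{itemize}
\item Collisions occur at Poisson times with rate $\gamma$, and the kicks are
independent with density $w/\gamma$.
\item The momentum at time $t'\le t$ is $p+X(t')$, where $X(t')$ is the sum of
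the kicks in $(t',t]$.
\item Between collisions $(y,\Phi)$ follows the collisionless rotation. At each
collision it is projected by $Q:(y,\Phi)\mapsto(y,0)$.
\end{itemize}
In particular $y^2+|\Phi|^2\le1$.

Let $n_1=(P,0,-\mu)/\omega$ and $n_2=n\times n_1=(0,1,0)$, and define
\[
\tilde\rho=\tfrac12(1-b\cdot\Sigma),\qquad
b=y\,n+(\operatorname{Re}\Phi)\,n_1+(\operatorname{Im}\Phi)\,n_2 .
\]
Then $0\le\tilde\rho\le1$ and $\tilde\rho(0)=\rho(0)$. Since $\dot n=-Wn_1$ and
$\dot n_1=Wn$, the system (\ref{sys}) is equivalent to
\begin{equation}\label{tilde}
\partial_t\tilde\rho=-i[h,\tilde\rho]-\gamma\tilde\rho
+\int d^3q\,w(q)\,\tfrac12\big[1-y(p-q)\,n(p)\cdot\Sigma\big].
\end{equation}
In the interaction picture this gives
$\|\partial_t\tilde\rho_I\|\le2\gamma\le\Gamma$.

Suppose again that $|P_0|\ge2(E_{\max}+1)\mu_*^2L$. During the step both $n(p)$
and $n(p-q)$ equal $(0,0,\sgn P_0)+O(\mu_*/|P_0|)$. To this accuracy the matrix
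multiplying $w(q)$ in (\ref{tilde}) is $\cD\tilde\rho(p-q,t)$. By (\ref{eik}),
its interaction-picture form is
\[
\cD\tilde\rho(p-q,t_0)+O\big(\Gamma L+\mu_*^2L/|P_0|\big).
\]
For smaller $|P_0|$ the error is $O(1)$, so (\ref{eik2}) can be used as before.
Integrating (\ref{tilde}) over the step shows that $\tilde\rho$ also satisfies
(\ref{step}), with a remainder of the size (\ref{r}).

\subsection*{The kinetic equation}

Let $d_j(p)=\|\rho(p,jL)-\tilde\rho(p,jL)\|$ and assume $\gamma L\le1$. As $u$
is unitary and $\cD$ is a contraction,
\[
d_{j+1}\le(1-\gamma L)\,d_j+L\,w*d_j+C\,r(\cdot,jL),\qquad d_0=0 .
\]
The first two terms convolve $d_j$ with a symmetric probability measure of
second moment $\hat qL$. Errors are therefore transported without being
amplified. If $t$ is a multiple of $L$, then
\[
\|\rho(p,t)-\tilde\rho(p,t)\|\le C\sum_{j<t/L}\Ex\,r(p+X_j,jL),
\qquad \Ex|X_j|^2\le\hat qt,
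\]
where the law of $X_j$ does not depend on $p$. The mean of $|P|^{-1/2}$ over any
interval of length $|I|$ is at most $3|I|^{-1/2}$. The mean of the left side
over $p_3\in I$ is thus bounded by
\[
C\Gamma t\Big[(\ell/L)^{1/2}+\Gamma L
+\big(\mu+\sqrt{\hat qt}\,\big)(L/|I|)^{1/2}\Big].
\]

Put $L_0=(\ell/\Gamma)^{1/2}\ge\ell$. For $t\ge L_0$ choose $L\in[L_0,2L_0]$
with $t/L$ an integer; then $\gamma L\le(\Gamma\ell)^{1/2}\le1$. For $t<L_0$ use
$\|\rho-\tilde\rho\|\le2\Gamma t$. In both cases
\begin{equation}\label{main}
\frac1{|I|}\int_I\|\rho-\tilde\rho\|\,dp_3\le
C\,(1+\Gamma t)\,(\Gamma\ell)^{1/4}
\left[1+\frac{\mu+\sqrt{\hat qt}}{\sqrt{\Gamma|I|}}\right].
\end{equation}
The particle and hole distributions of $\tilde\rho$ both equal $F=(1-y)/2$, so
$|f-F|$ and $|\bar f-F|$ are at most $\|\rho-\tilde\rho\|$. It remains to solve
the second equation in (\ref{sys}) for $\Phi$ and insert it into the first.

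\medskip\noindent
{\bf Result 1.} {\it Assume (\ref{H}). Let $F(p,t)$, with $F(p,0)=0$, be the
bounded solution of
\begin{equation}\label{qke}
\frac{\partial F(p,t)}{\partial t}={\cal S}(p,t)
+\int d^3q\;w(q)\big[F(p-q,t)-F(p,t)\big],
\end{equation}
\begin{equation}\label{source}
{\cal S}=\frac{W(t)}2\int_0^tdt'\,W(t')\big[1-2F(p,t')\big]\,
e^{-\gamma(t-t')}\cos\big(2[\Theta(t)-\Theta(t')]\big).
\end{equation}
Then $0\le F\le1$. For every $t$, every $p_\perp$ and every interval $I$, the
means of $|f-F|$ and $|\bar f-F|$ over $p_3\in I$ are bounded by the right side
of (\ref{main}).}
\medskip

The time derivative is taken at fixed canonical momentum, so in terms of $P$ it
is $\partial_t+E\,\partial_P$. For $w=0$ one recovers the equation of
\cite{Smol}, started at $t=0$. A field of order one that keeps its sign for a
time of order $1/\Gamma$ populates an interval $|I|\sim1/\Gamma$. On these
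scales the error is $O((\Gamma\ell)^{1/4})$, while for $\hat q\sim\Gamma$ the
collision integral changes $F$ by an amount of order one. The equation of
\cite{Bloch} leaves the source untouched. In (\ref{source}) the source is damped
at the total rate of the same kernel that appears in the collision integral.
Damped memory kernels of this general form are used in semiconductor kinetics
\cite{HJ}.

\section{Local limit of the source term}

Let $E(t)=\cE_\eps(\eps t)$, where the continuous functions $\cE_\eps$ converge
to $\cE$ uniformly on bounded intervals as $\eps\to0$. We regard $f$ and $F$ as
functions of $p_\perp$ and the slow variables
\[
T=\eps t,\qquad K=\eps p_3,\qquad\text{and put}\quad a(T)=-\int_0^T\cE\,dT' .
\]
The medium depends on $\eps$ in such a way that
\begin{equation}\label{M1}
\Gamma\ge\eps,\quad \frac\Gamma\eps(\Gamma\ell)^{1/4}\to0,\quad
\hat q\le q_0\eps,\quad \frac\gamma\eps\to g\in[0,\infty],
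\end{equation}
and, for all $x\in\mathbb R^2$,
\begin{equation}\label{M2}
\frac1\eps\int d^3q\,w(q)(1-\cos q_\perp\!\cdot x)\to
D|x|^2+\int\nu(d^2q)(1-\cos q\cdot x).
\end{equation}
Here $D\ge0$ and $\nu$ is a symmetric measure. By L\'evy's continuity theorem,
the sums of transverse kicks converge in their finite-dimensional distributions
to a process $\bar X(T)$ with generator
\begin{equation}
\cC G=D\nabla_\perp^2G+\frac12\int\nu(d^2q)
\big[G(p_\perp+q)+G(p_\perp-q)-2G(p_\perp)\big].
\end{equation}
Fatou's lemma gives $\Ex|\bar X(T)|^2=T(4D+\int|q|^2d\nu)\le q_0T$.

For examples, take a fixed isotropic field $V_0$ whose covariance is a Schwartz
function and whose kernel (\ref{w}) is not zero.
\begin{itemize}
\item The medium $V=\sqrt\eps\,V_0$ has $\ell=1$ and $\Gamma\sim\eps$. It gives
a Boltzmann integral with finite $g$.
\item The medium $V=\sqrt{\eps\ell}\,V_0(t/\ell,x/\ell)$ with
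$1\ll\ell\ll\eps^{-1/11}$ has $\Gamma\sim\gamma\sim\eps\ell^2$ and
$\hat q\sim\eps$. It gives transverse diffusion with $g=\infty$.
\end{itemize}
The sum of independent media of the two kinds gives both terms in $\cC$, with
$g=\infty$.

The local equation to be derived is
\begin{equation}\label{local}
\partial_TG=|\cE|\,\delta\big(K-a(T)\big)\,\cP\,(1-2G^-)+\cC G,\qquad
\cP(p_\perp,\cE)=e^{-\pi\mu^2/|\cE|},
\end{equation}
with $G=0$ at $T=0$. Its precise meaning is as follows. Fix $T$. By Sard's
theorem, for almost every $K$ the equation $a(T')=K$ has finitely many roots in
$[0,T]$. They satisfy $0<T_1<\dots<T_N<T$ and $\cE_j=\cE(T_j)\ne0$. We call such
$K$ regular and the roots crossings. Between crossings $G$ evolves with $\cC$.
At $T_j$ it jumps from its incoming value $G^-$ to $G^-+\cP_j(1-2G^-)$, where
$\cP_j=\cP(\cdot,\cE_j)$. Equivalently,
\begin{equation}\label{FK}
1-2G(K,p_\perp,T)=\Ex\prod_{j=1}^N
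\big[1-2\cP_j\big(p_\perp+\bar X(T-T_j)\big)\big].
\end{equation}

We shall use the Landau--Zener formula \cite{Zen,Nik} in the following form. For
constant $E\ne0$ and $w=0$, the solution of (\ref{sys}) that tends to $(1,0)$ as
$t\to-\infty$ has $y\to1-2\cP(p_\perp,E)$ as $t\to+\infty$.

By (\ref{main}) and (\ref{M1}), $\rho-\tilde\rho\to0$ in $L^1$ on bounded sets
of $(K,p_\perp)$. It is therefore enough to study $F$, which we do through its
collision histories.

Fix a regular $K$. For small $\eps$ the equation $A(t')=K/\eps$ has exactly $N$
roots $t_j$ in $[0,t]$, and $\eps t_j\to T_j$. Moreover
$|K/\eps-A(t')|\ge c_0\min_j|t'-t_j|$ with $c_0>0$ independent of $\eps$. If
$N=0$, the lower bound is $c_0/\eps$. Choose large numbers $Y$ and
$Z\ge2Y/c_0$, and call $[t_j-Z,t_j+Z]$ the $j$-th window. We discard the
histories with $\sup|X|>Y$ and those with a collision inside a window. Their
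probability is at most $q_0T/Y^2+2NZ\gamma$, by Doob's inequality and a union
bound, and $\gamma\to0$. Below, $\simeq$ denotes equality up to terms that
vanish in the successive limits $\eps\to0$, $Z\to\infty$, $Y\to\infty$,
uniformly for bounded $p_\perp$.

For the remaining histories, $|P|\ge\frac12c_0\min_j|t'-t_j|$ outside the
windows. The integral of $|W|$ over that region is thus $O(1/Z)+O(\eps)$ at
fixed $Y$. All maps in a history are contractions, so we may set $W=0$ there at
this cost. The evolution between windows $j$ and $j+1$ then becomes
\[
M_j:(y,\Phi)\mapsto(y,\chi_je^{i\varphi_j}\Phi),\qquad
\varphi_j=2\int_{t_j+Z}^{t_{j+1}-Z}\omega\,dt' .
\]
Here $\chi_j=1$ if there is no collision in this interval, and $\chi_j=0$
otherwise. Thus $\Ex\chi_j\to e^{-g(T_{j+1}-T_j)}$.

Inside window $j$ the evolution is a rotation $O_j$, and the field tends
uniformly to $\cE_j$. In a constant field the tails of $\int|W|\,dt$ beyond the
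window are $O(1/Z)$. With $z_0=(1,0)$ the Landau--Zener formula gives
\[
\lambda_j:=z_0\cdot O_jz_0\simeq1-2\cP_j\big(p_\perp+X_\perp(t_j)\big).
\]
The final value of $y$ along the history is
\begin{equation}\label{prod}
y_{\rm hist}\simeq z_0\cdot O_NM_{N-1}O_{N-1}\cdots M_1O_1z_0 .
\end{equation}

Now replace $M_1,M_2,\dots$ by $Q$, in this order. Just before the $j$-th
replacement, $O_j$ acts on a multiple of $z_0$ of length at most one. The
replacement therefore changes (\ref{prod}) by at most
\[
\chi_j(1-\lambda_j^2)^{1/2}\simeq2\chi_j\sqrt{\cP_j(1-\cP_j)}
\le2\chi_j\sqrt{\cP_j}\,,
\]
with $\cP_j$ evaluated at $p_\perp+X_\perp(t_j)$. What is left is
$\prod_j\lambda_j$, whose expectation tends to (\ref{FK}). Since
$\int\sqrt{\cP_j}\,d^2p_\perp=2|\cE_j|e^{-\pi/(2|\cE_j|)}$, we get for every
$\Lambda$
\[
\limsup_{\eps\to0}\int_{|p_\perp|\le\Lambda}|F-G|\,d^2p_\perp\le
\sum_{j<N}2|\cE_j|\exp\Big[-\frac\pi{2|\cE_j|}-g(T_{j+1}-T_j)\Big].
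\]
We integrate over a bounded range of $K$, using Fatou's lemma and the change of
variables $dK=|\cE|\,dT'$. Let $\vartheta(T')$ be the time that $a$ takes to
return to its value at $T'$, infinite if it never returns. The integral of the
right side over all $K$ is
\begin{equation}\label{Delta}
\Delta(T)=2\int_{T'+\vartheta(T')\le T}dT'\;\cE(T')^2
\exp\Big[-\frac\pi{2|\cE(T')|}-g\,\vartheta(T')\Big].
\end{equation}

For finite $g$ the interference terms in (\ref{prod}) can still cancel on
averaging over momentum. Replace $K$ by $K+\eps^2\xi$ with $0\le\xi\le\Xi$,
keeping the windows and the history fixed. The $O_j$ change by $o(1)$. Since
$\partial_P\omega=P/\omega$ and $|\partial_P^2\omega|\le1$, the phase
$\varphi_j$ changes by $2\xi\sigma_j(T_{j+1}-T_j)+o(1)$, where $\sigma_j$ is the
sign of $P$ between the two windows. Thus (\ref{prod}) becomes a trigonometric
polynomial in $\xi$ with bounded coefficients. Its frequencies are
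\begin{equation}\label{res}
2\sum_{j<N}k_j\,(T_{j+1}-T_j),\qquad k_j\in\{0,\pm1\},
\end{equation}
and the term with $k=0$ is $\prod_j\lambda_j$. If (\ref{res}) is nonzero for all
$k\ne0$, the mean of the other terms over $\xi$ is $O(1/\Xi)$. A shift by
$\eps^2\xi$ does not affect the limit of $\int F\phi\,dK$ for continuous $\phi$
of compact support. Letting $\Xi\to\infty$ last and using dominated convergence,
we obtain weak convergence.

\medskip\noindent
{\bf Result 2.} {\it Assume (\ref{H}), (\ref{M1}) and (\ref{M2}). For every $T$
and every bounded measurable set $\Omega$,
\begin{equation}\label{R2}
\limsup_{\eps\to0}\int_\Omega|f-G|\,dK\,d^2p_\perp\le\Delta(T).
\end{equation}
In particular, if $g=\infty$, then $f\to G$ in $L^1(\Omega)$ for every
continuous field $\cE$. The same holds for any $g$ if $\cE$ does not change
sign. For any $g$, the convergence $f\to G$ holds weakly if, for almost every
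$K$, none of the sums (\ref{res}) with $k\ne0$ vanishes. These statements also
hold for $\bar f$ and $F$.}
\medskip

The terms bounded by $\Delta$ are the St\"uckelberg fringes of repeated
tunnelling, and (\ref{prod}) is the usual transfer-matrix description of them
\cite{SAN}. The idea that phase randomization makes successive Zener transitions
independent goes back at least to Gefen and Thouless \cite{GT}, and dephasing
also underlies the argument of \cite{KME}. In (\ref{R2}) it is a consequence of
the dynamics. For $g=\infty$ this covers periodic fields, whose return times are
resonant.

\section{Back reaction}

We now let the averaged current drive the field. In Heaviside--Lorentz units,
with a cutoff on the kinetic momentum,
\begin{equation}\label{maxwell}
\dot E=-e^2\int_{|P|\le\Lambda/e,\ |p_\perp|\le\Lambda}
\frac{d^3p}{(2\pi)^3}\,\tr\alpha_3\rho(p,t),\qquad E(0)=\cE_0 .
\end{equation}
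The cutoff enters only the current and not the Dirac equation. A change
$\delta A$ alters $\rho$ by at most $2\int_0^t|\delta A|\,dt'$ in norm, and it
shifts the domain of integration by $|\delta A(t)|$. The right side is thus a
bounded, causal, Lipschitz functional of $A$, and Picard iteration gives a
unique global solution.

Take $\eps=e\to0$ at fixed $\cE_0$, and write $\cE_\eps(T)=E(T/\eps)$. The
candidate limit is (\ref{local}) together with
\begin{equation}\label{ampere}
\cE'=-J[\cE],\qquad
J[\cE](T)=\frac1{2\pi^3}\int\sgn\big(K-a(T)\big)\,G\,dK\,d^2p_\perp .
\end{equation}
We first solve this system. The jump rule gives
$0\le G\le\sum_je^{(T-T_j)\cC}\cP_j$, and hence
\begin{equation}\label{mass}
\int G\,dK\,d^2p_\perp\le\int_0^T\cE^2\,dT' .
\end{equation}
For regular $K$, the integral $\int G\,d^2p_\perp$ changes only when $K=a(T)$.
Every solution therefore conserves the energy
\begin{equation}\label{energy}
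\tfrac12\cE^2+\frac1{2\pi^3}\int|K-a|\,G\,dK\,d^2p_\perp ,
\end{equation}
so that $|\cE|\le|\cE_0|$.

Fix $T_*$, and put $E_1=|\cE_0|+1$ and $B=E_1^2T_*$. Let ${\cal K}$ be the set
of fields on $[0,T_*]$ bounded by $E_1$ and with Lipschitz constant at most $B$.
From now on $C$ depends only on $\cE_0$, $T_*$ and $q_0$. Appendix A shows that
for $\cE,\tilde\cE\in{\cal K}$ the solutions of (\ref{local}) obey
\begin{equation}\label{stab}
\int|G(T)-\tilde G(T)|\,dK\,d^2p_\perp+\big|J[\cE](T)-J[\tilde\cE](T)\big|
\le C\sup_{[0,T]}|\cE-\tilde\cE| .
\end{equation}
Consider the map $\cE\mapsto\cE_0-\int_0^TJ[\cE]\,dT'$, with its values
truncated at $\pm E_1$. It preserves ${\cal K}$ by (\ref{mass}), and a
sufficiently high iterate is a contraction by (\ref{stab}). By (\ref{energy}),
the fixed point never reaches the truncation. Conversely, every solution lies in
${\cal K}$ and is a fixed point. The limit system thus has a unique global
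solution $(\cE,G)$.

At fixed $\Lambda$, equation (\ref{maxwell}) bounds $\cE_\eps'$ uniformly. Every
sequence $\eps\to0$ therefore has a subsequence along which $\cE_\eps$ converges
uniformly to some $\tilde\cE$, and Section 4 applies to it. Where
$|P|\to\infty$,
\[
\tr\alpha_3\tilde\rho=-2b_3=(4F-2)\sgn P+o(1).
\]
The term $-2\sgn P$ integrates to zero. Let $J_\Lambda$ be the current
(\ref{ampere}) restricted to $|K-a|\le\Lambda$, $|p_\perp|\le\Lambda$, and let
$\tilde\Delta$ be (\ref{Delta}) for the field $\tilde\cE$. By (\ref{main}) and
(\ref{R2}), for each $T$,
\[
\limsup\big|\cE_\eps'(T)+J_\Lambda[\tilde\cE](T)\big|
\le\tilde\Delta(T)/(2\pi^3).
\]
Integrating over arbitrary time intervals and using Fatou's lemma, we find
\begin{equation}\label{defect}
\big|\tilde\cE'+J_\Lambda[\tilde\cE]\big|\le\tilde\Delta/(2\pi^3)
\qquad\text{almost everywhere.}
\end{equation}

Work on the initial interval on which $|\tilde\cE|\le E_1$. There (\ref{Delta}),
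(\ref{mass}) and (\ref{defect}) give $|\tilde\cE'|\le3E_1^2T_*/(2\pi^3)\le B$,
independently of $\Lambda$. The field must vanish before the potential can
return to an earlier value, so $\vartheta\ge|\tilde\cE|/B$. Since
$\pi/(2x)+gx/B\ge\sqrt{2\pi g/B}$ for $x>0$,
\[
\tilde\Delta\le2E_1^2T_*\,e^{-\kappa\sqrt g},\qquad \kappa=\sqrt{2\pi/B}.
\]
The function $\tilde G$ vanishes for $|K|>E_1T_*$. The bound preceding
(\ref{mass}) also gives $\int p_\perp^2\tilde G\,dK\,d^2p_\perp\le C$.
Chebyshev's inequality then yields $|J-J_\Lambda|\le C\Lambda^{-2}$.

Equations (\ref{stab}) and (\ref{defect}) and Gronwall's inequality now give
$|\tilde\cE-\cE|\le C(e^{-\kappa\sqrt g}+\Lambda^{-2})$. If this bound is less
than one, $|\tilde\cE|$ cannot reach $E_1$, and the estimate holds up to $T_*$.
It holds for every subsequential limit. The distributions are compared by
(\ref{R2}) and (\ref{stab}).

\medskip\noindent
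{\bf Result 3.} {\it Assume (\ref{H}), (\ref{M1}) and (\ref{M2}) with $\eps=e$.
For every $\cE_0$, the system (\ref{local}), (\ref{ampere}) has a unique global
solution. For every $T_*$ there are $C,\kappa>0$, depending only on $\cE_0$,
$T_*$ and $q_0$, with the following property. If
\[
\delta:=C\big(e^{-\kappa\sqrt g}+\Lambda^{-2}\big)<1,
\]
then the solution of the Dirac equation coupled to (\ref{maxwell}) satisfies
\[
\limsup_{e\to0}\sup_{T\le T_*}|E(T/e)-\cE(T)|\le\delta,\qquad
\limsup_{e\to0}\int_\Omega|f-G|\,dK\,d^2p_\perp\le\delta ,
\]
the latter for each $T\le T_*$ and bounded $\Omega$. For $g=\infty$ the local
system is therefore the exact limit as $e\to0$ and then $\Lambda\to\infty$.}

\section{Concluding remarks}

Equation (\ref{qke}) is closed for the distribution function and respects the
Pauli principle. Its collision integral and its memory time $1/\gamma$ are both
fixed by the correlator of the medium through (\ref{w}). Pairs created by the
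medium itself are contained in $f$, so they are covered by the bound
(\ref{main}).

Two different rates govern the local limit. The total rate $\gamma$ destroys the
memory, whereas the transport coefficient $\hat q$ measures the spreading of
momenta. Soft scattering can make $\gamma/\eps$ large at finite $\hat q/\eps$.
This is why the source can become exactly local while the collision term stays
finite.

The limit is irreversible. A crossing replaces $G$ by the mixture
$(1-\cP)G+\cP(1-G)$, and $e^{T\cC}$ is convolution with a probability measure.
The function $-G\ln G-(1-G)\ln(1-G)$ is concave and symmetric under $G\to1-G$,
so its integral never decreases. The entropy oscillations discussed in
\cite{Rau,Smol} are therefore absent from (\ref{local}).

The phenomenological source of \cite{KESCM} contains $-\ln(1-\cP)$. The derived
source contains $\cP$ itself, as in Nikishov's mean pair number \cite{Nik}, and
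its Pauli factor is taken just before the crossing. As a check, consider a
constant field $\cE>0$ and $\cC=D\nabla_\perp^2$. Let $\tau=(K-a)/\cE$ be the
time since creation. For $0<\tau<T$, formula (\ref{FK}) gives
\[
G=\frac{\cE}{\cE+4\pi D\tau}
\exp\Big[-\frac\pi\cE-\frac{\pi p_\perp^2}{\cE+4\pi D\tau}\Big].
\]
The transverse spectrum broadens with the age of the pair. The total production
rate keeps the value $(e^2E^2/4\pi^3)\exp(-\pi m^2/|eE|)$, with $e$ and $m$
restored.

The results concern fermions in a prescribed classical medium. Collisions among
the created particles and the recoil of the medium are not included. The
momentum transfers are small compared with the longitudinal momenta, so $\cC$
acts on the current only through Pauli blocking and does not describe
thermalization. For finite $g$, Result 3 bounds the error but does not prove
convergence, and we do not claim that the exponent $1/4$ in (\ref{main}) is
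optimal. Large-angle scattering and bosons require other estimates.

\appendix
\section*{Appendix A}

We prove (\ref{stab}). Norms refer to the variable $p_\perp$, and $W^{2,1}$,
$W^{2,\infty}$ denote the usual Sobolev spaces.

Multiply $\cP$ by a smooth cutoff function of $\cE/\eta$ that vanishes for
$|\cE|\le\eta$ and equals one for $|\cE|\ge2\eta$. Since $\cP$ vanishes faster
than any power of $\cE$ as $\cE\to0$, the modified function satisfies
\begin{equation}\label{A1}
\|\cP\|_{W^{2,1}}+\|\cP\|_{W^{2,\infty}}+\|\partial_\cE\cP\|_{L^1}\le C\cE^2
\tag{A1}
\end{equation}
for $|\cE|\le E_1$, uniformly in $\eta$.

Between two crossings of the same level $K$ the field has a zero. Hence
$T_{j+1}-T_j\ge|\cE_j|/B$, and
\begin{equation}\label{A2}
\sum_j|\cE_j|\le BT_*+E_1 . \tag{A2}
\end{equation}
In particular, only finitely many crossings have $|\cE_j|>\eta/2$. We retain
only these, since the others produce no jump. The modified $G$ is then defined
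for all $K\ne0,a(T)$.

The semigroup $e^{T\cC}$ contracts $W^{2,1}$. A jump multiplies this norm by at
most $1+C\cE_j^2$ and adds at most $C\cE_j^2$. By (\ref{A2}),
\begin{equation}\label{A3}
\|G(K,\cdot,T)\|_{W^{2,1}}\le C . \tag{A3}
\end{equation}
Moreover, $\cC$ maps $W^{2,1}$ into $L^1$ with norm at most $C$.

Put $d=\sup_{[0,T]}|\cE-\tilde\cE|$, and interpolate by
$\cE_\theta=(1-\theta)\cE+\theta\tilde\cE\in{\cal K}$. Fix
$K\ne0,a(T),\tilde a(T)$. The retained crossings are transversal, so $T_j$ and
$\cE_j$ are locally Lipschitz in $\theta$, with
\[
|\partial_\theta T_j|\le\frac{T_*d}{|\cE_j|},\qquad
|\partial_\theta\cE_j|\le d+B|\partial_\theta T_j|\le\frac{Cd}{|\cE_j|}.
\]
The derivatives of $G(T)$ with respect to $T_j$ and to $\cE_j$ are obtained by
propagating, respectively,
\[
-\cC\big[\cP_j(1-2G^-)\big]-2\cP_j\,\cC G^-
\qquad\text{and}\qquad(1-2G^-)\,\partial_\cE\cP_j
\]
from $T_j$ to $T$. By (\ref{A1}) and (\ref{A3}), both have $L^1$ norm at most
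$C\cE_j^2$. The propagation consists of the semigroup and of multiplications by
$1-2\cP_i$, so it contracts $L^1$. Therefore
\[
\|\partial_\theta G\|_{L^1}\le Cd\sum_j|\cE_j|\le Cd .
\]

As $\theta$ varies, a crossing can enter or leave the retained list in two ways.
Its field may pass through $|\cE_j|=\eta/2$, which has no effect on $G$.
Alternatively it may pass through the endpoint $T$. Since $a_\theta(T)$ is
affine in $\theta$, this happens at most once, and only for $K$ between $a(T)$
and $\tilde a(T)$. That interval has length at most $T_*d$, and the resulting
jump in $G$ has $L^1$ norm at most $C$.

Integration over $\theta$ and over $|K|\le E_1T_*$ bounds the first term of
(\ref{stab}), uniformly in $\eta$. For regular $K$ the cutoff has no effect once
$\eta$ is small, so dominated convergence removes it. Finally, the sign factors
in $J[\cE]$ and $J[\tilde\cE]$ differ only for $K$ between $a(T)$ and
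$\tilde a(T)$. Together with (\ref{A3}), this bounds the second term.

\end{document}
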